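# Finite-type covers of substitution tiling spaces with prescribed quotient cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Sadun computed the quotient cohomology of factor maps that are singular along a single direction. They proposed to use it to study tiling spaces of finite type. We prove that every polyhedral substitution tiling space of dimension $d\ge2$ has a minimal, almost everywhere one-to-one cover of finite type with the same cohomology ring. More generally, a torsion-free group occurs as a quotient cohomology group of such a cover if and only if it is recursively presented. We also extend their formula to arbitrary singular sets, and show that first quotient cohomology cannot occur alone.

## 1. Introduction

Cohomology is Čech cohomology with integer coefficients. For a factor map $f:X\to Y$, the *quotient cohomology* $H_Q^*(X,Y)$ of [BS] is the cohomology of $C^*(X)/f^*C^*(Y)$. It fits into an exact sequence
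$$\cdots\to H^p(Y)\xrightarrow{f^*}H^p(X)\to H^p_Q(X,Y)\to H^{p+1}(Y)\to\cdots .$$

A *polyhedral substitution space* $Y$ is the tiling space of a primitive substitution $\sigma$ in $\mathbb R^d$ with the following properties. There are finitely many prototiles up to translation. They are polyhedra homeomorphic to balls, and they meet full face to full face. The substitution expands by a linear map $\Lambda$ and subdivides, so that every expanded face is a union of faces. No tiling has a nonzero period. Such a space is minimal and uniquely ergodic, and $\sigma:Y\to Y$ is a homeomorphism [So1, So2].

A *cover* of $Y$ is a tiling space $X$ whose tiles are those of $Y$ with finitely many possible decorations, such that erasing decorations gives a surjection $f:X\to Y$. It has *finite type* if it consists of all tilings obeying a finite set of local matching rules.

### Previous results

The key result of Barge and Sadun [BS, Proposition 4] concerns maps that are injective outside the translates of one $k$-dimensional tiling subspace $X'$. Under asymptoticity and non-return hypotheses, recalled in Section 5, it gives
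$$H_Q^m(X,Y)\cong H_Q^{m-d+k}(X',f(X')).\tag{1}$$
Bugarin and Gähler [BG] extended and partly corrected their calculations for the chair family. Putnam [P] and Matui [Ma] proved related excision theorems for factor groupoids.

Mozes [Mo] and Goodman-Strauss [GS] constructed finite-type covers of substitution spaces. As formulated in [BS, Theorem 8], these covers are finite-to-one and almost everywhere one-to-one. Recent extensions of the existence theorem include [V] and [CGPV]. Durand and Romashchenko [DR] simulated effective minimal subshifts by minimal shifts of finite type in one more dimension. To our knowledge, none of these constructions controls the cohomology of the resulting space.

Cohomology has been computed for individual spaces associated with matching rules, such as the Penrose space [AP] and the minimal Robinson space [GJS], by describing them as substitution spaces. The general finite-type problem was left as a program in [BS, §6].

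### New results

An abelian group is *recursively presented* if it has a presentation with countably many generators and a recursively enumerable set of relations.

**Theorem A.** *Let $Y$ be a polyhedral substitution space in $\mathbb R^d$, $d\ge2$. For a torsion-free abelian group $A$, the following are equivalent.*

1. *$A$ is recursively presented.*
2. *$A\cong H^p_Q(X,Y)$ for some $p$ and some finite-type cover $X$.*
3. *There is a minimal, uniquely ergodic finite-type cover $f:X\to Y$, with fibres of bounded size and one-to-one over almost every point, such that*
$$H_Q^d(X,Y)\cong A,\qquad H_Q^p(X,Y)=0\quad(p\ne d).$$

*The bound on the fibres depends only on $\sigma$.*

Taking $A=0$ gives a cohomological form of the Mozes–Goodman-Strauss theorem.

**Corollary.** *Every polyhedral substitution space of dimension at least two has a minimal, bounded-to-one, almost everywhere one-to-one finite-type cover for which $f^*:H^*(Y)\to H^*(X)$ is a ring isomorphism.*

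Barge and Sadun point out, citing [RS], that a substitution space can differ topologically from every finite-type space. The corollary shows that the cohomology ring never detects this.

The next theorem removes the hypotheses on the singular set from their key result. Let $X^{[p]}$ be the locally compact space of $p$-element subsets of fibres of $f$. Let $\varepsilon$ be the local system $\mathbb Z$ on it, twisted by the sign of permutations.

**Theorem B.** *For every continuous surjection $f:X\to Y$ of compact metric spaces with totally disconnected fibres, there is a first-quadrant spectral sequence*
$$E_1^{p,q}=H_c^q(X^{[p+2]};\varepsilon)\ \Longrightarrow\ H_Q^{p+q}(X,Y).$$
*In particular, $H^m_Q(X,Y)\cong H^m_c(X^{[2]};\varepsilon)$ if $f$ is at most two-to-one.*

Section 5 recovers (1) from the same construction. Our last theorem shows that degree one behaves differently from degree $d$.

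**Theorem C.** *Let $Y$ be as in Theorem A, and let $X$ be a minimal cover that is one-to-one over almost every point. Then $H^0_Q(X,Y)=0$, and the map*
$$H^1_Q(X,Y)\to\big(H^2_Q(X,Y)\otimes\mathbb R\big)^d,\qquad \alpha\mapsto(\alpha\wedge dx_i)_{i=1}^d,$$
*is injective.*

In the plane, Theorems A and C classify the nonzero torsion-free quotient cohomologies of such finite-type covers that are concentrated in one degree. The degree must be two, and exactly the recursively presented groups occur.

We do not determine which groups with torsion occur. Also, unlike the covers in [BS, Theorem 8], ours can be non-injective over tilings with a single infinite-order supertile.

**Sources of the methods.** The self-simulation comes from Durand, Romashchenko and Shen [DRS], following Gács. The "displays" used for minimality adapt the diversification slots of [DR]. The "marks" are inspired by a realization theorem for $\mathbb Z$-actions [GPS]. Theorem B adapts the image-computing spectral sequence of Goryunov and Mond [GM]. The main new ingredient is Lemma 3, which refines the familiar dual-rail encoding so that a computation becomes invisible to tile counts.

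## 2. Circuits in supertiles

### Types and addresses

A *facet* is a $(d-1)$-cell. The *star* of a cell is the patch of tiles meeting it. The *type* of a cell in a tiling of $Y$ is the translation class of the cell together with its star. Types of tiles, that is, collared tiles, are called *letters*.

The type of a cell determines the types of its faces and of the cells in its subdivisions. The substitution on letters is primitive. Since a star covers a neighbourhood of its cell, the following holds for all large $k$.

**(F)** The type of a cell determines the letters of all tiles of the $k$-fold subdivision that meet it.

We often rescale $\sigma^k(a)$ to a subdivision of $a$. Its mesh tends to zero.

An *address of length $m$* is a letter $a$ together with a tile of $\sigma^m(a)$. We write it as $m$ digits from a fixed finite set. The $i$-th lowest digit gives the letter of the $i$-th ancestor of the tile, and says which child of that ancestor is the $(i-1)$-st ancestor.

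### Circuits and networks

Fix a finite set $\Sigma\supset\{0,1\}$ and put $\Gamma=\Sigma^4$. Elements of $\Gamma$ are *colours*, and their four coordinates are *tracks*. The *bit* $b$ is the colour $(b,0,0,0)$.

A *gate* for a letter $a$ is a set $R$ of colourings of its facets. Elements $\xi\in R$ are *states*, and $(a,R,\xi)$ is a *triple*. There are finitely many triples. A *circuit* assigns a gate to each tile of a patch. A *solution* colours all facets, including those on the boundary, so that every gate is satisfied.

A *network* is a finite graph with nodes of degree at most four and with free ends called *ports*. Edges carry symbols of $\Sigma$, and each node imposes a relation on its edges.

A *routing* places the nodes in distinct tiles and the edges along paths of tiles adjacent across facets. Different edges crossing one facet use different tracks, and ports leave through boundary facets. A routing defines a circuit: each gate imposes the relation of its node, if any, copies symbols along passing edges, and sets unused tracks to $0$. The solutions of this circuit correspond bijectively to those of the network.

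Call a point of a facet *generic* if it lies in no $(d-2)$-cell of any subdivision.

**Lemma 1 (routing).** *Let $D$ be a finite patch with connected interior. Assign distinct generic boundary points to the ports of a network. For all large $k$, the network can be routed in the $k$-fold subdivision of $D$, with each port on the first track of the facet containing its point. The fraction of tiles used tends to zero.*

*Proof.* Draw the network in $D$ with polygonal arcs that meet $\partial D$ only at the ports. Arrange that arcs meet nodes only at their ends, and that at most two arcs pass through any other point.

For large $k$, each tile meets at most four arcs and contains at most one node. The tiles meeting a given arc are connected across facets, so we can route that edge along a simple path among them. Four tracks suffice. The tiles used lie in shrinking neighbourhoods of a null set. ∎

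Suppose the edges at each node have distinct compass directions. The *$w$-fold widening* of the network replaces each node by a $w\times w$ grid. It replaces each edge by a *bus* of $w$ numbered parallel edges, attached to the appropriate sides of the grids.

**Lemma 2 (widening).** *There is an integer $j$ with the following property. A routing in a patch $P$ gives, for every $n$, a routing of the $2^n$-fold widening in $\sigma^{jn}(P)$. Each grid or bus stays inside the tiles that carried the original node or edge. The exits of a bus depend only on the facet type and track of the original port.*

*For a fixed original routing, the part carried by a tile, including the name and grid coordinates of its node, is computable from its address in time polynomial in $n$.*

*Proof.* Ignoring node names and relations, a tile can carry only finitely many pieces of network. Fix eight generic points on each facet type, two per track. By Lemma 1, a single $j$ allows us to route the two-fold widening of every piece using these points. The routings fit together across facets.

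Iterate this substitution of pieces $n$ times. Following an address requires $n$ lookups in a finite table. Each lookup supplies one more binary digit of each grid coordinate. ∎

### Balancing

Fix a letter $a_*$. Let $R_*=\{0,1\}$ be the gate for $a_*$ whose state $b$ puts the bit $b$ on every facet.

**Lemma 3 (balancing).** *There are an integer $k$ satisfying (F), injective codes $c\mapsto\beta_e(c)$ from $\Gamma$ to colourings of $\sigma^k(e)$ for each facet type $e$, and circuits $B(a,R)$ on $\sigma^k(a)$, with these properties.*

* **(B1)** *The solutions of $B(a,R)$ are indexed by $\xi\in R$. The solution $B(a,R,\xi)$ has boundary colouring $\beta_e(\xi_e)$ on each facet $e$.*
* **(B2)** *The number of facets of each type and colour in $\beta_e(c)$ is independent of $c$. The number of tiles with each triple in $B(a,R,\xi)$ is independent of $\xi$.*
* **(B3)** *For every triple, $B(a,R)$ contains a tile, called a display, that has this triple in every solution.*
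* **(B4)** *For every $g:R\to\{0,1\}$ it contains a tile, called a probe, that has triple $(a_*,R_*,g(\xi))$ in $B(a,R,\xi)$. Probes are distinct from displays.*

*Proof.* Let $N$ denote the vector of triple counts of a solution, and put $v_k=|\det\Lambda|^k$.

*Step 1: a group of corrections.* A *test* consists of two circuits $C,C'$ on one supertile, of any order, and two boundary colourings $\gamma_0,\gamma_1$. Each circuit must have exactly one solution with each of these boundaries. The *value* of the test is
$$z=N(C,\gamma_1)-N(C,\gamma_0)-N(C',\gamma_1)+N(C',\gamma_0).$$

Let $L$ be the group generated by all values. It is a subgroup of a finitely generated free abelian group. It is therefore generated by the values $z_1,\dots,z_h$ of finitely many tests, on supertiles $P_1,\dots,P_h$. Every $z\in L$ is a sum of $O(\|z\|)$ terms $\pm z_i$. None of these choices depends on $k$.

*Step 2: the boundary code.* For each facet type $e$ and each $c\in\Gamma$, fix a large finite set of generic points of $e$, with these sets disjoint. For large $k$, the points lie in distinct small facets belonging to distinct tiles.

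By the pigeonhole principle, two of the facets chosen for $c$ have the same pair of adjacent lettered tiles, up to translation. By (F), this choice can be made in terms of $e$ alone. Let $\beta_e(c')$ put the bits $[c'=c]$ and $1-[c'=c]$ on these two facets, for every $c$, and put $0$ elsewhere. This code is injective and satisfies the first half of (B2).

*Step 3: an almost balanced circuit.* Fix $(a,R)$. In a subdivision of $a$ of fixed order, choose pairwise disjoint interior tiles with letter $a_*$: one tile $W$, and a pair $U_g,U_g'$ for each $g:R\to\{0,1\}$. The rest of $a$ has connected interior, by Alexander duality.

In that remaining region, route a deterministic Boolean network that accepts exactly the codes of states $\xi\in R$. Make it deliver $g(\xi)$ and $1-g(\xi)$ to corresponding ports of $U_g$ and $U'_g$. As $k$ varies, only finitely many choices of port points occur, so Lemma 1 applies uniformly.

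Give each small tile in $U_g$ and $U_g'$ a two-state gate. Its state $b$ puts the bit $b$ on facets interior to the region and on the port, and $0$ on other boundary facets. Each region thus spreads its input bit to all its tiles. Choose an interior tile of $U_g$ with letter $a_*$ as the probe.

Inside $W$, choose disjoint interior tiles, one with the letter of each triple. Give each the gate and colouring of its triple, and colour all other facets of $W$ by $0$. Give the other tiles of $W$ the one-element gates prescribed by this colouring.

The resulting circuit $B^\circ$ satisfies (B1), (B3) and (B4). If $R=\varnothing$, we are done. Otherwise fix $\xi_0\in R$ and put
$$\Delta_\xi=N(B^\circ,\xi)-N(B^\circ,\xi_0).$$
The regions $U_g$ and $U_g'$ have identical gates and opposite states, so their joint count is constant. Only routed tiles contribute to $\Delta_\xi$. Hence $\|\Delta_\xi\|=o(v_k)$.

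Moreover, $\Delta_\xi\in L$. To see this, let $C'$ be the circuit on $\sigma^k(a)$ that allows either bit on each outer port and forces every other facet to be $0$. By Step 2, its count is the same for all coded boundaries. Thus $\Delta_\xi$ is the value of a test comparing $B^\circ$ with $C'$.

*Step 4: exact balance.* Write $-\Delta_\xi$ as a sum of $o(v_k)$ terms $\pm z_i$, and let $g$ be the indicator of $\xi$. By primitivity, every supertile of some fixed order contains disjoint copies of $P_1,\dots,P_h$ in its interior. So $U_g$ contains at least a constant times $v_k$ copies of each $P_i$, disjoint from each other, from the probe and from $\partial U_g$.

For large $k$, we can therefore assign one copy to each term. Install the circuit $C$ of that test there, and install $C'$ at the corresponding place in $U_g'$. Interchange them for a negative term. Modify the adjacent gates so that their state $b$ imposes $\gamma_b$ on the boundary of the copy.

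The remaining tiles of each region are still connected across facets, again by Alexander duality. They therefore still carry one common bit, so (B1) persists and their joint count is constant. When $U_g$ receives $b$, a positive term contributes
$$N(C,\gamma_b)+N(C',\gamma_{1-b})=\text{constant}+b\,z_i .$$
Make these changes for every $\xi$. They add a constant minus $\Delta_\xi$ to the count of the solution $\xi$, which proves (B2). There are finitely many pairs $(a,R)$, so one $k$ works for all. ∎

We may now *apply $B$* to any circuit, replacing each tile by $B(a,R)$. By (B1) and injectivity of the codes, this preserves solutions bijectively.

### Processors

We use the standard tiling simulation of a deterministic universal Turing machine with polynomial overhead; see [DRS] or [DR, §2]. The machine reads a parameter word, which begins with a program, and up to four binary input words padded with blanks.

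In a $w\times w$ grid, rows represent successive configurations. Extra components of the edge symbols carry the inputs to the bottom row. The west and east inputs travel along rows to the diagonal and then down, while the north input travels straight down.

For a suitable fixed alphabet $\Sigma$, the solutions of this grid correspond bijectively to the inputs accepted in fewer than $w$ steps. The relation at a node depends only on its position relative to the sides and diagonal, on which sides have buses, and on at most one symbol of the parameter. We call this grid a *processor*. From now on we use this $\Sigma$.

## 3. The matching rules

Let $A$ be torsion-free and recursively presented.

### Encoding the group

Take the first $h$ generators, and those of the first $h$ relations that involve only them. Divide the resulting group by its torsion subgroup. Smith normal form makes these groups a computable direct system of finitely generated free abelian groups. Its limit is $A$, since $A$ is torsion-free. Add to each group a summand $\mathbb Z$ that maps to zero, so that all ranks are positive.

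Now slow the system down. Print its matrices in unary, one machine step at a time, and insert an identity map at every step that does not complete a matrix. This gives
$$A\cong\varinjlim\big(M_n:\mathbb Z^{r_n}\to\mathbb Z^{r_{n+1}}\big),\qquad r_n\ge1,\tag{2}$$
with ranks and entries of size $O(n)$, computable in time polynomial in $n$.

For $\mu\in\{0,1\}^{r_{n+1}}$, define a list of bits $\ell_n(\mu)$ in $r_n$ sections. Section $l$ contains one constant $0$ and one constant $1$. For each $i$, it also contains
$$1+\max(M_n(i,l),0)\ \text{ copies of }\mu_i,\qquad 1+\max(-M_n(i,l),0)\ \text{ copies of }1-\mu_i .$$
The sum of section $l$ is therefore a constant plus $\sum_iM_n(i,l)\mu_i$.

Tiles will carry *marks* $i\ge0$, where $0$ means unmarked. Put $\mu(i,\xi)$ equal to the $i$-th unit vector if $i\neq0$ and $\xi$ is the state $1$ of $R_*$. Otherwise put $\mu(i,\xi)=0$.

### The blueprint

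Let $s$ be an address in $\sigma^m(a)$, and let $e$ be a facet of that tile. Define $\kappa(s,e)$ as follows. If $e$ is interior to the supertile, $\kappa$ records $a$ and the position of $e$. Otherwise it records the type of the large facet containing $e$ and the position of $e$ in that facet.

We encode $\kappa$ by the chain of smallest cells containing $e$ at successive orders, recording each cell's type and the position of the previous cell in it. This code is canonical and is computable from $s$ in polynomial time.

For a letter $a$ with facets $e_1,\dots,e_q$, the *blueprint* has nodes $C_1,\dots,C_q,G_1,\dots,G_q,O$ and two ports on every facet. Its edges, and the words their buses will carry, are as follows.

| Edge | Word |
|---|---|
| $C_lC_{l+1}$ | the address $s$ of a tile with letter $a$ |
| $C_l$ to the first port of $e_l$ | $\kappa(s,e_l)$ |
| $C_qG_1$ | the gate $R$ and mark $i$ of $s$ |
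| $G_lG_{l+1}$ | $(R,i,\xi)$, where $\xi\in R$ |
| $G_l$ to the second port of $e_l$ | $\xi_{e_l}$ |
| $G_qO$ | $\ell_n(\mu(i,\xi))$ |

Edges in the last three rows are *dynamic*. Addresses are encoded digit by digit, so each edge of an address bus depends on at most one digit.

Choose generic port points depending only on facet types. Draw the $\kappa$-edges as short arcs that nothing crosses. Then route all blueprints in subdivisions of one order $j_0$, as in Lemma 1. Call the tiles of these subdivisions *blueprint tiles*.

Take $j_0$ so large that, in a subdivided tiling of $Y$, every star of blueprint tiles carrying part of a dynamic edge satisfies the following.

* **(S1)** It avoids the nodes $C_l$, the $\kappa$-edges and the original $(d-2)$-skeleton.
* **(S2)** If it meets an original facet $e$, it lies in the two tiles adjacent to $e$ and carries only the edges ending at the second port of $e$.

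This is possible because the dynamic arcs are disjoint from the compact sets in (S1), and meet facets only at second ports.

### The layouts

Let $J$ be four times the maximal number of facets of a tile, times the maximal number of tiles in a star. Put
$$m_n=j_0+jn+k(J+2).$$

Given a program text $\pi$, construct a circuit on $\sigma^{m_n}(a)$, called the *$n$-th layout*, in four steps.

1. Widen the blueprint $2^n$-fold using Lemma 2.
2. Make each node $v\neq O$ a processor with parameter $(\pi,n,a,v)$.
3. Let the grid $O$ accept any symbols from its bus and put $0$ on its internal edges.
4. Apply $B$ a total of $J+2$ times.

We also assign marks. Consider a tile carrying a node of $O$ that receives an entry of section $l$ of the list. In the first application of $B$, pass to the probe for that entry. In later applications, pass to the probe for the identity function on $R_*$. Give the final tile the mark $l$. It has letter $a_*$ and gate $R_*$, and its state equals the list entry. All other tiles are unmarked.

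A fixed algorithm $\mathcal A(\pi,n,s)$ computes the gate and mark at address $s$ in time polynomial in $|\pi|+n$. It uses Lemma 2, the system (2) and the finite tables for $B$. It reads the text $\pi$ but never runs it.

Let $\pi_0$ be the following program. Given the parameter $(\pi,n,a,v)$, it checks that the words at node $v$ are well formed and agree with each other as the table prescribes. Addresses must have length $m_{n+1}$. At $C_q$, it requires $(R,i)=\mathcal A(\pi,n+1,s)$.

This definition is not circular, since $\pi$ is an input. Now set $\pi=\pi_0$. Accepting computations take time polynomial in $n$, so they fit in the processors for all $n\ge n_0$, for some $n_0$.

For $n\ge n_0$, write $R_n(s)$ for the gate at address $s$. Define the finite tile set
$$\tau_n=\{(s,\xi): s\text{ is an address of length }m_n,\ \xi\in R_n(s)\}.$$
Label the facet $e$ of $(s,\xi)$ by $(\kappa(s,e),\xi_e)$. The matching rule is that tiles meet facet to facet with equal labels. By construction:

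**(Sim)** Solutions of the $n$-th layout on $\sigma^{m_n}(a)$ correspond bijectively to tiles of $\tau_{n+1}$ with letter $a$. The boundary colouring on a large facet encodes its $\tau_{n+1}$-label injectively, by a code depending only on the facet type.

Let $X$ be the space of **all** tilings by $\tau_{n_0}$ that obey the matching rule.

**Lemma 4.** *$X$ is a finite-type cover of $Y$. Every $x\in X$ groups uniquely into a $\tau_n$-tiling for each $n\ge n_0$. The positions, letters and addresses of its tiles are determined by $f(x)$.*

*Proof.* The address of a tile specifies a supertile around it. Matching of $\kappa$ across interior facets forces all the other tiles of that supertile to be present with the correct addresses. Matching across boundary facets forces supertiles to meet in full facets of equal type. By (Sim), they form a $\tau_{n+1}$-tiling.

In a tiling with matching facet types, every tile has the star prescribed by its letter. Indeed, fix a point of the tile. Letters adjacent across a facet through that point prescribe the same tiles around it. The prescribed tiles are connected across such facets, so all of them are present.

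Every bounded patch of $x$ lies in the star of a tile of some sufficiently high level. Its undecorated version is therefore legal, and $f(x)\in Y$. The same argument applies at each level. Injectivity of $\sigma$ on $Y$ shows that $f(x)$ determines all positions, letters and addresses.

Displays have nonempty gates, so each $\tau_n$ is nonempty. Expanding its tiles by (Sim) gives arbitrarily large valid patches. Thus $X\ne\varnothing$ by compactness, and $f$ is onto because $Y$ is minimal. ∎

## 4. Proof of Theorem A

We draw all levels of a tiling in the same copy of $\mathbb R^d$. A quantity is *static* if it is constant on each fibre of $f$. Addresses, gates and marks are static.

Call a level-$n$ cell *active* if some tile of its star lies in a blueprint tile carrying a dynamic edge. Here the blueprints are those of the level-$(n+1)$ tiles. Otherwise call the cell *quiet*.

**Lemma 5 (locality).** *Let $c$ be a level-$n$ cell in a level-$(n+1)$ tile $t$.*

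1. *If $c$ is quiet, its decorated star is static. Cells in the $(d-2)$-skeleton of $t$ are quiet.*
2. *Fix the letter of $t$ and the position of $c$ in it. Whether $c$ is active depends only on the lowest $k$ digits of the address of $t$. If it is active, its decorated star is determined by those digits, at most $J$ other specified digits, and the triple and mark of $t$.*
3. *Suppose $c$ lies in a facet $e$ of $t$. Whether $c$ is active depends only on its position and the two lettered tiles adjacent to $e$. If it is active, these data and the colour of $e$ determine its decorated star.*

*Proof.* Blueprint tiles without dynamic edges carry only functions of addresses. Together with (S1), this gives (1). Statement (3) follows from (S2).

For (2), the lowest $k$ digits determine the neighbouring letters, by (F). The state of each tile in the star is determined by the state of its ancestor before the applications of $B$. These ancestors involve at most $J$ symbols in total. By (S1) and (S2), each symbol is either a function of the triple and mark of $t$, or a specified symbol of its address. ∎

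The lowest $k(J+2)$ digits of an address form $J+2$ blocks, one for each application of $B$. Consequently, **some block contains none of the digits used in Lemma 5(2)**. We call it a *free block*. This is why $B$ was iterated: in the plane, dynamic buses may cross address buses, and we must balance those crossings too.

### Cohomology

Let $C_n^p$ be the group of pattern-equivariant integer $p$-cochains on the level-$n$ cells of $X$. These are translation-invariant cochains whose values depend on a bounded neighbourhood of the cell.

Each complex $C_n^*$ computes $H^*(X)$. Indeed, filter $X$ by the sets of tilings whose origin lies in the level-$n$ $p$-skeleton. The successive differences are finite disjoint unions of products of an open $p$-cell with a compact zero-dimensional space. The resulting cellular complex is $C_n^*$.

The identity of $X$ induces the map $\rho:C_n^*\to C_{n+1}^*$ that sums over subcells. So $\rho$ is a quasi-isomorphism. The same statements hold for $Y$, whose cochains pull back to exactly the static cochains. Therefore
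$$H_Q^*(X,Y)=H^*(D^*),\qquad D^p=\varinjlim\big(C_n^p/\text{static cochains},\ \rho\big).$$

We show that $D^p=0$ for $p<d$ and that $D^d\cong A$. After enough applications of $\rho$, any cochain depends only on the decorated star of its cell. Let $u\in C_n^p$ have this property.

**Degrees $p\le d-2$.** By Lemma 5(1), $\rho u$ is static.

**Degree $d-1$.** By Lemma 5(3), $\rho u$ is a static cochain plus a function $\varphi$ of a facet's colour and its two adjacent lettered tiles. Sum $\varphi$ over a level-$(n+2)$ facet. Its colouring was produced by at least two applications of $\beta$.

By (F), the sum over one last-stage code $\beta_e(c)$ depends only on the type $e$ and colour $c$. By (B2), summing over the preceding stage removes all dependence on colours. Hence $\rho^2u$ is static.

**Degree $d$.** For $1\le l\le r_n$, let $\mu_l^{(n)}\in C_n^d$ be the indicator of tiles with mark $l$ and state $1$. The definition of the list gives
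$$\rho\mu_l^{(n)}=\text{constant}+\sum_iM_n(i,l)\,\mu_i^{(n+1)}.$$
By (2), these cochains define a homomorphism $\Phi:A\to D^d$.

*$\Phi$ is onto.* By Lemma 5, $\rho u$ is a static cochain plus finitely many terms $\varphi(t)$, one for each letter and position. Each term is a function of the triple of $t$, its mark, and digits outside a free block. Extend that function by zero to arguments that do not occur. Let $\varphi^0$ be obtained by setting its mark argument to $0$.

We claim that $\rho\varphi^0$ is static. Consider an intermediate tile $P$ just before the application of $B$ corresponding to the free block. Let $P'$ be one of the tiles that replace it. The digits above the block are fixed throughout $P$. The triple of $P'$ determines the triples and lower digits of all its descendants. Hence the sum of $\varphi^0$ over $P'$ depends only on that triple and the fixed upper digits. By (B2), the sum over $P$ is independent of the state of $P$. This proves the claim.

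The difference $\varphi-\varphi^0$ is supported on marked tiles. Inside a level-$(n+2)$ tile $t^+$, their states are the entries of $\ell_{n+1}(\mu(t^+))$. So $\rho(\varphi-\varphi^0)(t^+)$ depends only on the letter of $t^+$ and on $\mu(t^+)$.

The vector $\mu(t^+)$ is zero or a unit vector, and in the second case the letter is $a_*$. Thus $\rho(\varphi-\varphi^0)$ is a static cochain plus an integer combination of the $\mu_i^{(n+2)}$. This proves surjectivity.

*$\Phi$ is injective.* Fix $n$ and $l$. Choose a level-$n$ address with mark $l$ whose list entry is $\mu_1$. At every higher level, choose an address with mark $1$ whose list entry is $\mu_1$. Take all these addresses inside the letter $a_*$.

Giving all the chosen tiles the same state $b$ yields nested valid patches. They exhaust $\mathbb R^d$, because the blueprint tile containing $O$ is interior. For $b=0,1$, we obtain two tilings in one fibre that give different states to a level-$n$ tile with mark $l$.

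Hence $\sum_l c_l\mu_l^{(n)}$ is static only if every $c_l$ vanishes. The maps defining $\Phi$ are injective at every level, and so is their limit.

It follows that $H_Q^d(X,Y)\cong A$ and that all other quotient groups vanish.

### Fibres and invariant measures

Any finite set of distinct tilings in one fibre is distinguished on a ball. That ball lies in a star at some level. Given the image in $Y$, a decorated star is determined by its facet colours. Every fibre therefore has at most $|\Gamma|^J$ points.

Call an address *frozen* if its state is the same in all solutions of its layout. All decorations inside a frozen tile are static. The displays in the last application of $B$ are frozen. They occupy at least a fixed fraction $\theta>0$ of every tile of the next level.

The points lying in no frozen tile of the first $N$ levels thus have density at most $(1-\theta)^N$. So, for almost every $y$, each point of $\mathbb Q^d$ lies in a frozen tile of some level. Such a $y$ has one preimage. Unique ergodicity of $Y$ now implies that of $X$.

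### Minimality

It suffices to show that each patch occurring in $X$ occurs in all tilings of some fibre. Indeed, the tilings omitting the patch form a closed invariant set. Its image in $Y$ is then a proper closed invariant set, and so is empty.

Every patch lies in the decorated star of some level-$n$ tile $c$. Let $t$ be its parent. If $c$ is quiet, the star is static and we are done. Assume that $c$ is active. Note that every address occurs in $Y$.

Suppose $t$ is unmarked. Change the digits in a free block so that they lead to a display with the same triple as the original ancestor at the bottom of that block. The new address is frozen and unmarked. It has the same triple as $t$ and the same digits outside the block. By Lemma 5(2), it forces the required star.

Suppose $t$ is marked, and let $t^+$ be its parent. The state of $t$ is determined by its address and $\mu(t^+)$. If $t^+$ is unmarked, this state is static, and so is the star of $c$. If $t^+$ is marked, a constant entry of the list provides a frozen tile with the same letter, mark and state as $t^+$. That tile contains the same decorated tile $t$, and again forces the star.

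This completes the proof of (1)$\Rightarrow$(3). The implication (3)$\Rightarrow$(2) is immediate.

### Necessity of a recursive presentation

Let $X$ be any finite-type cover. Its pattern-equivariant cochains are generated by indicators of decorated iterated stars with a distinguished oriented cell. These patches have finite combinatorial descriptions. The undecorated ones of any given size can be listed by substituting the finitely many stars sufficiently often.

By compactness, an integer combination of generators vanishes on $X$ exactly when it vanishes on all rule-obeying decorations of these patches at some larger size. This is a recursively enumerable condition. The coboundary is computable, and $f^*C^p(Y)$ has a computable list of generators.

The expressions representing quotient cocycles therefore form a recursively enumerable set. So do those representing quotient coboundaries. Take the former as generators, and take as relations their combinations that are coboundaries. This is a recursive presentation of $H_Q^p(X,Y)$, proving (2)$\Rightarrow$(1). ∎

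## 5. Proof of Theorem B

As in [BS], $H_Q^m(X,Y)=H^{m+1}(M_f,X)$, where $M_f$ is the mapping cylinder. The fibres of $M_f\to Y$ are cones on compact zero-dimensional sets. Their cohomology relative to the base lies in degree one. The Leray spectral sequence gives
$$H_Q^m(X,Y)\cong H^m(Y;\mathcal Q),\qquad \mathcal Q=f_*\mathbb Z/\mathbb Z .$$

Let $\mathcal F^p$ be the sheaf on $Y$ of locally constant alternating integer functions on the $p$-fold fibre product of $X$. The alternating sum of omissions of one coordinate defines a complex
$$0\to\mathbb Z\to\mathcal F^1\to\mathcal F^2\to\cdots .\tag{3}$$
On each stalk, inserting a fixed point of the fibre is a contracting homotopy. So (3) is exact, and $\mathcal F^2\to\mathcal F^3\to\cdots$ resolves $\mathcal Q$.

A locally constant alternating function vanishes near tuples with repeated entries. Hence $\mathcal F^p=(g_p)_!\,\varepsilon$, where $g_p:X^{[p]}\to Y$ is the projection. The fibres of $g_p$ are zero-dimensional, so
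$$H^q(Y;\mathcal F^p)=H_c^q(X^{[p]};\varepsilon).$$
The spectral sequence of the resolution is the one asserted. ∎

**Recovering (1).** In [BS, Proposition 4], $X$ is a nonperiodic tiling space, and $X'$ is closed and invariant under a $k$-dimensional subspace $V$. The hypotheses are as follows.

* Every nontrivial fibre lies in $X'-\mathbb R^d$.
* If $x,x'\in X'$ and $f(x'-v)=f(x)$, then $v\in V$.
* Identified points of $X'$ are uniformly asymptotic under translations tending to infinity in $V^\perp$.

The case $k=d$ is trivial, so assume $k<d$. If $x$ and $x-v$ were identified with $v\ne0$, these hypotheses would produce a limit tiling with period $v$. Fibres therefore meet each orbit at most once, and so are totally disconnected.

Put $Y'=f(X')$. Translation gives a continuous injection $\iota:Y'\times V^\perp\to Y$. For $p\ge2$, the first two hypotheses make
$$(X')^{[p]}\times V^\perp\to X^{[p]}$$
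a continuous bijection. The third makes it proper, hence a homeomorphism.

Comparing the resolutions gives $\mathcal Q\cong\iota_!\,\mathrm{pr}^*\mathcal Q'$, where $\mathcal Q'$ is the sheaf for $X'\to Y'$. Thus
$$H^m_Q(X,Y)\cong H_c^m(Y'\times V^\perp;\mathrm{pr}^*\mathcal Q')\cong H_Q^{m-d+k}(X',Y').$$

## 6. Proof of Theorem C

We use two standard results.

First, integration identifies the cohomology of pattern-equivariant smooth forms with that of real pattern-equivariant cochains [KP, Sa]. By the five lemma, the same holds modulo pullbacks from $Y$.

Second, Nečas' inequality [N] states that on the unit ball $K$,
$$\|h-\operatorname{avg}_K h\|_{L^2(K)}\le C\|\nabla h\|_{H^{-1}(K)}.$$

For $x,x'$ in one fibre, let $E$ be a neighbourhood of fixed radius of the tiles on which they differ. The tilings $y$ with two preimages that differ within this radius of the origin form a closed null set. By unique ergodicity, the density of $E$ in balls of radius $r$ tends to zero as $r\to\infty$. The convergence is uniform in the ball and in the pair.

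Suppose a $0$-cochain $u$ has static coboundary. Then $u_x-u_{x'}$ is constant on vertices. It vanishes off $E$ if the radius defining $E$ is large enough. Hence $u$ is static, and $H^0_Q=0$.

Now let $\alpha$ be an integer $1$-cochain representing a class in the kernel of the stated map. Choose a pattern-equivariant $1$-form $\omega$ representing it, with $d\omega$ static. After adding the differential of a pattern-equivariant function, we may assume that $\int\omega-\alpha$ is static. By hypothesis, there are pattern-equivariant $1$-forms $\eta_i$ such that $\omega\wedge dx_i-d\eta_i$ is static.

For a pair in one fibre, write $\omega_x-\omega_{x'}=dh$, with $h$ integer-valued on vertices. Put $b_i=\eta_{i,x}-\eta_{i,x'}$. For a large enough radius in the definition of $E$, the uniformly bounded forms $b_i$ vanish off $E$, and $h$ is integer-valued off $E$.

The identity $dh\wedge dx_i=db_i$ gives
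$$\partial_lh=\partial_l b_{i,i}-\partial_i b_{i,l}\qquad(l\ne i).$$
Since $d\ge2$, this expresses every derivative of $h$ through derivatives of the $b_i$. Rescaling Nečas' inequality, we obtain for every ball $K$
$$\operatorname{avg}_K|h-\operatorname{avg}_Kh|^2\le C'\,\frac{|E\cap K|}{|K|}.$$

By Chebyshev's inequality and integrality off $E$, there is a radius $r$, independent of the pair, such that $h$ takes a single integer value on more than nine tenths of each ball of radius $r$. Nearby balls give the same value, so all balls do. Subtract this value from $h$.

With this normalization, the value $h_{x,x'}(v)$ at a vertex $v$ is determined by $\omega_x-\omega_{x'}$ on the ball of radius $r$ about $v$. It is therefore a locally constant integer function of the pair centred at $v$. Moreover,
$$h_{x,x'}+h_{x',x''}=h_{x,x''},$$
because the difference is constant and all three functions vanish at a common point.

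Apply (3) to the restriction of $f$ to tilings with a vertex at the origin. The base is compact and zero-dimensional, so taking global sections preserves exactness. We obtain a pattern-equivariant integer $0$-cochain $u$ with $h_{x,x'}=u_x-u_{x'}$ on vertices. Then $\alpha-\delta u$ is static, and $[\alpha]=0$. ∎

## References

[AP] J. Anderson, I. Putnam, Topological invariants for substitution tilings and their associated C\*-algebras, *Ergodic Theory Dynam. Systems* 18 (1998).

[BG] E. P. Bugarin, F. Gähler, Quotient cohomology of certain 1- and 2-dimensional substitution tiling spaces, arXiv:1401.1583.

[BS] M. Barge, L. Sadun, Quotient cohomology for tiling spaces, *New York J. Math.* 17 (2011), 579–599.

[CGPV] A. Callard, P. Guillon, L. Paviet Salomon, P. Vanier, Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces, arXiv:2609.28207.

[DR] B. Durand, A. Romashchenko, The expressiveness of quasiperiodic and minimal shifts of finite type, *Ergodic Theory Dynam. Systems* 41 (2021).

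[DRS] B. Durand, A. Romashchenko, A. Shen, Fixed-point tile sets and their applications, *J. Comput. System Sci.* 78 (2012).

[GJS] F. Gähler, A. Julien, J. Savinien, Combinatorics and topology of the Robinson tiling, arXiv:1203.1387.

[GM] V. Goryunov, D. Mond, Vanishing cohomology of singularities of mappings, *Compositio Math.* 89 (1993).

[GPS] T. Giordano, I. Putnam, C. Skau, K-theory and asymptotic index for certain almost one-to-one factors, *Math. Scand.* 89 (2001).

[GS] C. Goodman-Strauss, Matching rules and substitution tilings, *Ann. of Math.* 147 (1998).

[KP] J. Kellendonk, I. Putnam, The Ruelle–Sullivan map for actions of $\mathbb R^n$, *Math. Ann.* 334 (2006).

[Ma] H. Matui, Long exact sequences of homology groups of étale groupoids, arXiv:2111.04013.

[Mo] S. Mozes, Tilings, substitution systems and dynamical systems generated by them, *J. Analyse Math.* 53 (1989).

[N] J. Nečas, Sur les normes équivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivité des formes formellement positives, in *Équations aux dérivées partielles*, Presses de l'Université de Montréal, 1966.

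[P] I. Putnam, An excision theorem for the K-theory of C\*-algebras, with applications to groupoid C\*-algebras, arXiv:2008.09705.

[RS] C. Radin, L. Sadun, Isomorphism of hierarchical structures, *Ergodic Theory Dynam. Systems* 21 (2001).

[Sa] L. Sadun, Pattern-equivariant cohomology with integer coefficients, *Ergodic Theory Dynam. Systems* 27 (2007).

[So1] B. Solomyak, Dynamics of self-similar tilings, *Ergodic Theory Dynam. Systems* 17 (1997).

[So2] B. Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, *Discrete Comput. Geom.* 20 (1998).

[V] N. Vereshchagin, Matching rules for substitution and hierarchical tilings for any substitution with finite local complexity, arXiv:2606.25005.
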